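\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mdframed}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\AC}{\textnormal{AnchorChain}}
\newcommand{\ACPP}{\textnormal{AnchorChain\texttt{++}}}

\title{Dynamic Trace Estimation Beyond Path Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of tracking the trace of a changing matrix that can be accessed only through matrix-vector products. The best known bounds scale with the length of the path that the matrix travels. We give an algorithm whose cost is governed by a smaller quantity, which counts how often the matrix moves by each distance. For a bounded random walk with steps of size $\alpha$, the dependence on $\alpha$ drops from linear to nearly quadratic. When $\alpha$ equals the target error $\epsilon$, the cost per step drops from $O(1/\epsilon)$ to $O(\log^2(1/\epsilon))$. The algorithm queries only the current matrix and needs no information about how it changes. We prove that, up to an additive $O(\log(1/\delta))$ products per step for failure probability $\delta$, it is optimal within a constant factor for every modulus of continuity at once. A variant removes the extra logarithmic factors from the best known bounds under Schatten $p$-norm assumptions, for every fixed $1<p<2$.
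\end{abstract}

\section{Introduction}
\label{sec:intro}

Many matrices in machine learning and scientific computing are cheap to apply to a vector and expensive to write down. Neural network Hessians are one example. Powers, exponentials and logarithms of large sparse matrices are others. Implicit trace estimation asks for an approximation to $\tr(A)$, for such a matrix $A\in\R^{n\times n}$, from as few products $Ax$ as possible.

\subsection{Static Trace Estimation}
Hutchinson's estimator \cite{Hut} averages $g^TAg$ over independent random vectors $g$. With $O(\log(1/\delta)/\epsilon^2)$ products, its error is below $\epsilon\|A\|_F$ with probability $1-\delta$. This rate is optimal for general matrices \cite{WZZ}. If error is measured against the nuclear norm, Hutch++ \cite{MMMW} lowers the dependence on $\epsilon$ to $1/\epsilon$.

\subsection{Dynamic Trace Estimation}
When the matrix changes gradually, as a Hessian does during training, work can be shared between time steps. Dharangutte and Musco \cite{DM} posed the following problem.

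\begin{mdframed}
\begin{problem}[Dynamic trace estimation \cite{DM}]
\label{prob:dyn}
Matrices $A_1,\ldots,A_m\in\R^{n\times n}$, fixed in advance, arrive one at a time and are accessed through products $A_tx$. They obey $\|A_t\|_F\le1$ and $\|A_{t+1}-A_t\|_F\le\alpha$. At each time $t$, output a number $\tau_t$ with
\begin{align}
\label{eq:goal}
\Pr\big[|\tau_t-\tr(A_t)|\ge\epsilon\big]\le\delta .
\end{align}
\end{problem}
\end{mdframed}

Their DeltaShift algorithm solves Problem \ref{prob:dyn} with
\begin{align}
\label{eq:dm}
O\left(m+(1+m\alpha)\frac{\log(1/\delta)}{\epsilon^2}\right)
\end{align}
products.\footnote{The additive $m$ comes from rounding the number of products per step up to an integer, as noted in \cite{GKS}.} Gokhale, Khodak and Silwal \cite{GKS} recently replaced $1+m\alpha$ by the \emph{path length} $P=\sum_{t=1}^m\|A_t-A_{t-1}\|_F$, where $A_0=0$. Without knowing the step sizes, they make all $m$ estimates accurate simultaneously with $O((m+P/\epsilon^2)\log(m/\delta))$ products.

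Both bounds charge for every step in full, even when later steps cancel it. A matrix that moves in a straight line covers distance $1$ in $1/\alpha$ steps, while a matrix driven by zero-mean noise needs about $1/\alpha^2$ steps. Path length cannot tell the two apart. The following quantity can.

\begin{definition}[Jump sizes]
\label{def:jumps}
Let $A_0=0$. For $1\le k\le m$, let $e_k$ be the largest $r$ for which there are times $0\le s_1<t_1\le s_2<t_2\le\cdots\le s_k<t_k\le m$ with $\|A_{t_j}-A_{s_j}\|_F\ge r$ for all $j$. Thus $e_1\ge\cdots\ge e_m$. Define
\[
S=\sum_{k=1}^m\frac{e_k}{\sqrt k}.
\]
\end{definition}

\subsection{Main Result}
We show that path length can be replaced by $S^2$, with no assumptions on the matrices.

\begin{theorem}
\label{thm:main}
Let $\epsilon>0$, $\delta\in(0,1/2)$, and let $A_1,\ldots,A_m$ be any fixed sequence. The \AC{} algorithm (Algorithm \ref{alg:main}) is given only $m,\epsilon,\delta$, and at time $t$ it multiplies only by $A_t$. It satisfies \eqref{eq:goal} for every $t$ and uses
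\[
O\left(m\log(1/\delta)+\frac{S^2\log(1/\delta)}{\epsilon^2}\right)
\]
matrix-vector products, both in expectation and with probability at least $1-\delta$.
\end{theorem}

To interpret the bound, let $V_q=\max\sum_j\|A_{t_j}-A_{t_{j-1}}\|_F^q$, where the maximum is over increasing sequences of times in $\{0,\ldots,m\}$. In particular $V_1=P$. Call $\omega:[1,\infty)\to(0,2]$ a \emph{modulus} if $\omega(h)$ is nondecreasing and $\omega(h)/h$ is nonincreasing. Let $\mathcal C(\omega)$ be the class of sequences with $\|A_t\|_F\le1$ and $\|A_t-A_s\|_F\le\omega(t-s)$ for $1\le s<t\le m$, and put
\[
W(\omega)=\sum_{j=0}^{\lfloor\log_2m\rfloor}2^{-j/2}\,\omega(2^j).
\]

\begin{corollary}
\label{cor:main}
Suppose $\epsilon\le1$ and $\|A_t\|_F\le1$ for all $t$. The expected cost of \AC{} is $O((m+\Gamma/\epsilon^2)\log(1/\delta))$ for each of the following values of $\Gamma$.
\begin{enumerate}
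\item $\Gamma=V_q/(2-q)^2$, for any $1\le q<2$.
\item $\Gamma=V_2\log^2(2/\epsilon)$.
\item $\Gamma=1+mW(\omega)^2$, if the sequence lies in $\mathcal C(\omega)$.
\item $\Gamma=\E\sum_t\|D_t\|_F+\log^2(2/\epsilon)\,\E\sum_t\|\xi_t\|_F^2$, if the sequence is random, independent of the algorithm's coins, and $A_t-A_{t-1}=D_t+\xi_t$. Here $(A_t)$ is adapted to a filtration for which the $\xi_t$ are martingale differences.
\end{enumerate}
\end{corollary}

The proof is in Appendix \ref{app:cor}. The case $q=1$, with $\delta/m$ in place of $\delta$, recovers the bound of \cite{GKS} quoted above. It also recovers \eqref{eq:dm} whenever $\alpha\ge\epsilon^2$ or $\delta$ is constant. In the remaining regime, algorithms that are told the step sizes have additive term $m$ where we have $m\log(1/\delta)$.

The other cases can be polynomially smaller. By part 4, only drift is charged by its length, and noise is charged by its \emph{squared} length. For example, consider a random walk on the Frobenius unit sphere, $A_t=(1-\alpha^2/2)A_{t-1}+\xi_t$, with $\xi_t$ of mean zero and orthogonal to $A_{t-1}$. Every step has length exactly $\alpha$. Take $\alpha=\epsilon$, the regime emphasized in \cite{DM}, with $m\ge1/\epsilon^2$ and constant $\delta$. The earlier bounds give at best $O(1/\epsilon)$ products per step, and ours gives $O(\log^2(2/\epsilon))$. Table \ref{tab:rates} lists deterministic examples.

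\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
$\|A_t-A_s\|_F\le\alpha|t-s|^\kappa$ & Previous bounds \cite{DM,GKS} & This paper (tight)\\
\midrule
$\kappa=1$ (Problem \ref{prob:dyn}) & $\alpha$ & $\alpha$\\
$1/2<\kappa<1$ & $\alpha$ & $\alpha^{1/\kappa}$\\
$\kappa=1/2$ & $\alpha$ & $\alpha^2\log^2(1/\alpha)$\\
$0\le\kappa<1/2$ & $\alpha$ & $\alpha^2$\\
\bottomrule
\end{tabular}
\caption{The coefficient of $m\log(1/\delta)/\epsilon^2$ in the cost, for fixed $\kappa$, $\|A_t\|_F\le1$, $\alpha\le1/2$ and $m\ge\alpha^{-2}$. The last column is the order of $W(\omega)^2$ for $\omega(h)=\min(\alpha h^\kappa,2)$.}
\label{tab:rates}
\end{table}

Section \ref{sec:other} gives an unconditional lower bound. The term $S^2\log(1/\delta)/\epsilon^2$ is optimal for \emph{every} profile of jump sizes, and the corresponding term in part 3 is optimal for \emph{every} modulus. That section also gives two refinements of the algorithm. One does not pay again when the sequence returns to a region it has visited. The other handles Schatten $p$-norms.

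\subsection{Related Work}
The closest results are \cite{DM,GKS} and those of Woodruff, Zhang and Zhang \cite{WZZ}. The latter sum trace differences along a fixed binary tree over time, treat all Schatten norms with $1\le p\le2$, and prove the first unconditional lower bounds for Problem \ref{prob:dyn}. Those lower bounds show that the leading term of \eqref{eq:dm} cannot be improved as a function of $m,\alpha,\epsilon,\delta$ alone. Our estimator also sums along a tree, but the tree and its sample sizes are chosen online from the observed products.

Splitting an estimate into differences with different sample sizes is the multilevel Monte Carlo method \cite{Hei,Gil}, which has been applied to static traces in \cite{HT,FKR}. Data-dependent hierarchies of checkpoints appear in the difference estimators of Woodruff and Zhou \cite{WZ}. The quantity $S$ is a form of the entropy integral for processes with square-integrable increments \cite{Pis}, and counting the jumps of a martingale is classical \cite{PX}. What we add is an allocation rule that attains $S^2$ in one pass, with no prior knowledge and no logarithmic loss, together with the matching lower bound.

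\section{Preliminaries}
\textbf{Notation.} The singular values of $X$ are $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$. We write $\|X\|_p=(\sum_j\sigma_j(X)^p)^{1/p}$, so that $\|X\|_F=\|X\|_2$ and $\|X\|_*=\|X\|_1$. A Gaussian matrix has independent standard normal entries. For $H\in\R^{n\times\ell}$, Hutchinson's estimator is $h(X;H)=\tr(H^TXH)/\ell$. Throughout,
\begin{align}
\label{eq:params}
\lambda=\lceil\ln(4/\delta)\rceil,\qquad \rho^2=\frac{\epsilon^2}{1000\lambda},\qquad z=\exp(-4\lambda)\le\frac{\delta}{256}.
\end{align}

\noindent\textbf{Concentration.} We use two standard facts. The first follows from Lemma 1 of \cite{LM}.

\begin{fact}
\label{fact:norm}
Let $X$ be fixed and $G\in\R^{n\times\ell}$ Gaussian. Each of the events $\|XG\|_F/\sqrt\ell<\frac12\|X\|_F$ and $\|XG\|_F/\sqrt\ell>2\|X\|_F$ has probability at most $\exp(-\ell/8)$.
\end{fact}

\begin{fact}[\cite{CK}]
\label{fact:quad}
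For a nonzero symmetric matrix $M$ and a standard Gaussian vector $g$,
\[
\Pr\big[|g^TMg-\tr(M)|\ge\epsilon\big]\le2\exp\left(-\frac{\epsilon^2}{4\|M\|_F^2+4\epsilon\,\sigma_1(M)}\right).
\]
\end{fact}

\begin{claim}
\label{clm:sum}
Let $X_0,\ldots,X_I$ be fixed, and let $H_i\in\R^{n\times\ell_i}$ be independent Gaussian matrices with $\ell_i\ge8\lambda$. If $\sum_i\|X_i\|_F^2/\ell_i\le125\rho^2$, then
$\Pr\big[\,|\sum_i(h(X_i;H_i)-\tr(X_i))|\ge\epsilon\,\big]\le\delta/2$.
\end{claim}
\begin{proof}
Apply Fact \ref{fact:quad} to the block diagonal matrix $M$ that has $\ell_i$ copies of $(X_i+X_i^T)/(2\ell_i)$ for each $i$. Then $\|M\|_F^2\le125\rho^2=\epsilon^2/(8\lambda)$ and $\sigma_1(M)^2\le\max_i\|X_i\|_F^2/\ell_i^2\le\epsilon^2/(8\lambda)^2$. The probability is thus at most $2\exp(-\lambda)\le\delta/2$.
\end{proof}

\section{Main Algorithmic Result}
\label{sec:alg}
An estimator that always updates $\tau_{t-1}$ incurs fresh error at every step, and these errors do not cancel when the steps do. It is better to compare $A_t$ with an older matrix, an \emph{anchor}, for as long as the two stay close. When they separate, $A_t$ becomes the new anchor. It is then compared, using more products, with an anchor that is replaced less often, and so on.

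The difficulty is deciding what ``close'' means at each level. The levels share a single variance budget, and the right division of this budget depends on the whole sequence. Dividing it evenly loses a logarithmic factor, even against \eqref{eq:dm}.

\subsection{Our Approach}
\AC{} gives each level a share of the variance proportional to the number of products it has consumed so far. A level that replaces its anchor often thereby becomes more tolerant. As long as the total cost stays within a budget, so does the total variance. When the cost budget is exceeded, we double it and start a new \emph{phase}.

A phase has a base sample size $b$. Level $i$ uses $\ell_i=2^ib$ test vectors, the columns of $G_i$, and $\ell_i$ estimation vectors, the columns of $H_i$. It measures distances by
\[
d_i(s,t)=\|(A_s-A_t)G_i\|_F/\sqrt{\ell_i},
\]
which satisfies the triangle inequality. The level stores $A_{a_i}G_i$, $h(A_{a_i};H_i)$ and $\tau_{a_i}$ for its anchor $a_i$, so no old matrix is ever queried again. We set $\tau_0=0$.

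\begin{algorithm}[h]
\caption{\AC}
\label{alg:main}
\textbf{Input}: $m,\epsilon,\delta$, and matrix-vector access to $A_t$ at time $t$.\\
\textbf{Output}: Estimates $\tau_1,\ldots,\tau_m$.\\
\textbf{To start a phase}: for $i=0,\ldots,I$, where $I=\lfloor\log_2m\rfloor+1$, set $\ell_i\gets2^ib$, draw fresh Gaussian $G_i,H_i\in\R^{n\times\ell_i}$, and set $a_i\gets0$, $N_i\gets0$.
\begin{algorithmic}
\STATE $b\gets32\lambda$; start a phase
\FOR{$t\gets1$ \textbf{to} $m$}
\STATE $i\gets0$
\WHILE{$\tau_t$ has not been output}
\STATE Compute $A_tG_i$ and $A_tH_i$, and let $c_i=\lceil4^i(N_i+1)/m\rceil$
\IF{$d_i(t,a_i)\le\rho\sqrt{bc_i}$}
\STATE Output $\tau_t\gets\tau_{a_i}+h(A_t-A_{a_i};H_i)$ \hfill(level $i$ \emph{accepts} $t$)
\ELSE
\STATE $a_i\gets t$; \ $N_i\gets N_i+1$; \ $i\gets i+1$ \hfill(the level \emph{rejects} $t$)
\IF{$\sum_{j=0}^I2^jN_j>m$}
\STATE $b\gets2b$; \ start a phase; \ $i\gets0$ \hfill(the phase \emph{overflows})
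\ENDIF
\ENDIF
\ENDWHILE
\ENDFOR
\end{algorithmic}
\end{algorithm}

We record three properties. First, $m<2^I\le2m$, so a rejection at level $I$ causes an overflow and no higher level is needed. Second, until the phase overflows we have $\sum_i2^iN_i\le m$. Viewing $c_i$ as a function of the current counter $N_i$, this gives
\begin{align}
\label{eq:invariant}
1\le c_i\le3\cdot2^i,\qquad\quad
\sum_{i=0}^I\frac{c_i}{2^i}\le\sum_{i=0}^I\left(\frac1{2^i}+\frac{2^iN_i}{m}+\frac{2^i}{m}\right)\le2+1+4=7.
\end{align}
Third, a phase uses at most $6bm$ products. Level $0$ costs at most $2bm$ in total, and each rejection at level $i$ that does not overflow leads to $4\cdot2^ib$ further products.

Number the phases $\nu=0,1,\ldots$, so that $b=2^\nu\cdot32\lambda$. At level $i$ of phase $\nu$, the failure probability in Fact \ref{fact:norm} is
\begin{align}
\label{eq:fail}
\exp(-\ell_i/8)=z^{2^{i+\nu}}\le z^{1+i+\nu}.
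\end{align}

\subsection{Bounding the Error}
The anchor at level $i$ depends on $G_i$, so Fact \ref{fact:norm} does not apply directly to the tests. A union bound over all pairs of times would cost a factor of $\log m$. We avoid this by finding a few pairs that do not depend on $G_i$ and that control the outcome. A similar reduction to boundary cases is used for nested low-rank approximations in \cite{LQ}.

\begin{lemma}
\label{lem:error}
For each $t$, the probability that Algorithm \ref{alg:main} outputs $\tau_t$ with $|\tau_t-\tr(A_t)|\ge\epsilon$ is at most $\delta$.
\end{lemma}
\begin{proof}
Fix a phase and condition on the earlier phases, so that its starting time $s$ is fixed. Assume $s\le t$. Imagine running its tests on the times $s,\ldots,t$ with the overflow rule switched off, discarding any time rejected at level $I$. Let $T_0=\{s,\ldots,t\}$, and let $T_{i+1}\subseteq T_i$ be the set of times rejected at level $i$. The anchor and counter of a level change only when that level rejects. Hence $T_{i+1}$ is a function of $T_i$ and $G_i$, and $T_i$ is independent of $G_i$. Let
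\[
u_i=\max(T_i\cup\{0\}),\qquad X_i=A_{u_i}-A_{u_{i+1}}.
\]

For each $i\le I$ and each integer $1\le c\le3\cdot2^i$, let $w_{i,c}$ be the largest $w\in T_i\cup\{0\}$ with $\|A_w-A_{u_i}\|_F>4\rho\sqrt{bc}$, if there is one. Call the phase \emph{misleading} if
\[
d_i(w_{i,c},u_i)<\tfrac12\|A_{w_{i,c}}-A_{u_i}\|_F\quad\text{for some }i,c.
\]
The pair $(w_{i,c},u_i)$ is determined by $T_i$, so Fact \ref{fact:norm} applies to it. By \eqref{eq:fail}, the probability that some phase is misleading is at most $\sum_{\nu,i\ge0}3\cdot2^iz^{1+i+\nu}\le4z\le\delta/2$.

Now consider the phase that outputs $\tau_t$, and suppose it is not misleading. The imagined run agrees with the real one, $u_0=t$, and $u_{I+1}=0$. Let $c_i$ denote its value when $\tau_t$ is output. Every time in $T_i$ later than $u_{i+1}$ was accepted at level $i$, with anchor $u_{i+1}$ and with this same value $c_i$. In particular $\tau_{u_i}=\tau_{u_{i+1}}+h(X_i;H_i)$, which also holds trivially if $u_i=u_{i+1}$. Summing over $i$,
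\begin{align}
\label{eq:telescope}
\tau_t-\tr(A_t)=\sum_{i=0}^I\big(h(X_i;H_i)-\tr(X_i)\big).
\end{align}

We claim that $\|X_i\|_F\le4\rho\sqrt{bc_i}$. Otherwise $w=w_{i,c_i}$ exists and $u_{i+1}\le w<u_i$. Each of $w$ and $u_i$ either equals $u_{i+1}$ or was accepted against it. Therefore
\[
d_i(w,u_i)\le d_i(w,u_{i+1})+d_i(u_{i+1},u_i)\le2\rho\sqrt{bc_i}<\tfrac12\|A_w-A_{u_i}\|_F,
\]
and the phase is misleading, a contradiction. By \eqref{eq:invariant},
\[
\sum_i\frac{\|X_i\|_F^2}{\ell_i}\le16\rho^2\sum_i\frac{c_i}{2^i}\le112\rho^2.
\]
No decision of the algorithm depends on the matrices $H_i$. We may thus condition on the test matrices of all phases and apply Claim \ref{clm:sum} to \eqref{eq:telescope}. This adds at most $\delta/2$ to the failure probability.
\end{proof}

\subsection{Bounding the Number of Products}
The next observation lets us sum over levels without paying for their number.

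\begin{claim}
\label{clm:levels}
Let $f:\{1,\ldots,m\}\to[0,\infty)$ be nonincreasing. Suppose each $i$ in some set of levels has an integer $k_i\in[1,m]$ with $2^i\le f(k_i)$. Then $\sum_i2^ik_i\le2\sum_{k=1}^mf(k)$.
\end{claim}
\begin{proof}
We have $\sum_i2^ik_i=\sum_k\sum_{i:k_i\ge k}2^i$. The inner sum consists of distinct powers of two, each at most $f(k)$.
\end{proof}

\begin{lemma}
\label{lem:overflow}
Conditioned on the earlier phases, a phase with $bm\ge8192\,S^2/\rho^2$ overflows with probability at most $\delta/4$.
\end{lemma}
\begin{proof}
For each integer $c\ge1$, let $r_c=\rho\sqrt{bc}/4$. Split $\{0,\ldots,m\}$ greedily into intervals, which we call $c$-blocks. A new block begins at the first time whose matrix is at Frobenius distance more than $r_c$ from the first matrix of the current block. These blocks are deterministic. If there are more than $k$ of them, then $e_k>r_c$.

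Call a time $t$ \emph{bad for level $i$} if, for some $c\le3\cdot2^i$, the first time $s$ of its $c$-block has $d_i(s,t)>2r_c$. Let $Z_i$ be the number of such times. By Fact \ref{fact:norm} and \eqref{eq:fail}, $\E[Z_i]\le3\cdot2^imz^{1+i}$, and so $\E\sum_i2^iZ_i\le4mz$. By Markov's inequality, with probability at least $1-64z\ge1-\delta/4$,
\begin{align}
\label{eq:fewbad}
\sum_i2^iZ_i\le m/16.
\end{align}
Assume \eqref{eq:fewbad}. Let $N_i$ be the counters at the end of the phase, including any rejection that causes an overflow. It suffices to show $\sum_i2^iN_i\le m$. The levels with $N_i\le8Z_i$ contribute at most $m/2$.

Consider a level with $N_i>8Z_i$, and put
\[
K=\lceil N_i/2\rceil,\qquad k_i=\lceil N_i/4\rceil,\qquad c=\lceil4^iN_i/(2m)\rceil.
\]
The $j$-th rejection at this level used $c_i=\lceil4^ij/m\rceil$. So each of the last $K$ rejections used a value $c_i\ge c$, and $c\le3\cdot2^i$ by \eqref{eq:invariant}. Let $v_1<\cdots<v_K$ be the times of these rejections, and let $v_0$ be the anchor that $v_1$ replaced. Then $d_i(v_{j-1},v_j)>4r_c$ for $j=1,\ldots,K$.

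Two times in the same $c$-block that are not bad have $d_i$-distance at most $4r_c$. Each bad time belongs to at most two of the pairs $(v_{j-1},v_j)$. Hence at least $K-2Z_i>N_i/4$ of the pairs have their ends in different $c$-blocks. There are thus more than $k_i$ blocks, and
\begin{align}
\label{eq:key}
e_{k_i}>r_c\ge\frac{\rho\,2^i}{4}\sqrt{\frac{bk_i}{2m}}.
\end{align}
That is, $2^i\le f(k_i)$ for the nonincreasing function $f(k)=\frac{4}{\rho}\sqrt{2m/b}\cdot e_k/\sqrt k$. By Claim \ref{clm:levels}, these levels contribute at most
\[
4\sum_i2^ik_i\le\frac{32\,S}{\rho}\sqrt{\frac{2m}{b}}\le\frac m2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b^*$ be the smallest number of the form $2^\nu\cdot32\lambda$ with $b^*m\ge8192\,S^2/\rho^2$. Then $b^*m=O(\lambda m+\lambda S^2/\epsilon^2)$. The phases with $b\le b^*$ use at most $12b^*m$ products together. By Lemma \ref{lem:overflow}, the phase with $b=2^jb^*$ is reached with probability at most $(\delta/4)^j$, and it uses at most $6\cdot2^jb^*m$ products. This gives both cost bounds and shows that the algorithm terminates almost surely. Lemma \ref{lem:error} gives \eqref{eq:goal}.
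\end{proof}

\section{Lower Bound and Algorithm Improvements}
\label{sec:other}
We first show that the $\epsilon$-dependent term in Theorem \ref{thm:main} is optimal. We then show how to exploit two kinds of structure that Frobenius jump sizes do not capture.

\subsection{Lower Bound}
The lower bound allows adaptive, real-valued queries $A_tx$ to any of the matrices, in any order, before any estimate is due. As in Problem \ref{prob:dyn}, the matrices need not be symmetric and there is no access to $A_t^T$.

\begin{theorem}
\label{thm:lb}
Let $\epsilon>0$ and $\delta\le1/16$, and let $n$ be sufficiently large in terms of the other parameters. Suppose an algorithm makes at most $Q$ products and satisfies \eqref{eq:goal}, for all $t$, on every sequence in a class $\mathcal C$.
\begin{enumerate}
\item[(a)] Let $\bar e_1\ge\cdots\ge\bar e_m>0$ and $\bar S=\sum_k\bar e_k/\sqrt k$. If $\mathcal C$ consists of the sequences with $e_k\le\bar e_k$ for all $k$, then $Q=\Omega(m+\bar S^2\log(1/\delta)/\epsilon^2)$.
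\item[(b)] If $\mathcal C=\mathcal C(\omega)$ for a modulus $\omega$, then $Q=\Omega(m+(1+mW(\omega)^2)\log(1/\delta)/\epsilon^2)$.
\end{enumerate}
The implied constants are absolute.
\end{theorem}

An algorithm that exceeds $Q$ products with probability at most $\delta$ can be cut off at the price of doubling $\delta$. So for small constant $\delta$, Theorems \ref{thm:main} and \ref{thm:lb} determine the complexity of all these classes up to a constant factor. For general $\delta$, the only gap is $m$ versus $m\log(1/\delta)$ in the additive term. Taking $\omega(h)=\min(\epsilon\sqrt h,2)$ and $m\ge1/\epsilon^2$, for which $V_2\le1+m\epsilon^2$, shows that the squared logarithm in part 2 of Corollary \ref{cor:main} is necessary.

A reduction from the static problem, as in \cite{DM,WZZ}, captures one distance scale. To capture all scales together, we prove a bound for an arbitrary configuration of points. It combines Gaussian hard instances, used for static traces in \cite{JPWZ,WZZ}, with a change of measure argument of the kind used for linear bandits \cite{SLM}.

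\begin{lemma}
\label{lem:lb}
Let $U\in\R^{m\times d}$ be nonzero with rows $x_1,\ldots,x_m$. Let $\delta\le1/16$ and $\Lambda=\ln\frac1{8\delta}$, and let $n$ be sufficiently large in terms of $U,\epsilon,\delta$. Suppose an algorithm makes at most $Q$ products and satisfies \eqref{eq:goal} on every sequence $A_t=\Phi(x_t)$ in which $\Phi:\R^d\to\R^{n\times n}$ is linear and $\|\Phi(x)\|_F\le2\|x\|$ for all $x$. Then
\[
Q\ge Q^*:=\frac{\Lambda\,\|U\|_*^2}{9m\epsilon^2}.
\]
\end{lemma}
\begin{proof}
Let $Y_1,\ldots,Y_d$ be independent $n\times n$ Gaussian matrices. For $\theta\in\R^d$, define
\[
\Phi_\theta(x)=\frac1n\sum_{j=1}^dx(j)\,(Y_j+\theta_jI_n).
\]
As $n\to\infty$, the Gram matrix of $Y_1/n,\ldots,Y_d/n$ tends to $I_d$ in probability, and $\|I_n/n\|_F\to0$. Also $\tr(\Phi_\theta(x))\sim\mathcal N(\langle\theta,x\rangle,\|x\|^2/n)$. So we may take $n$ large enough that, for each $\theta$ with $\|\theta\|^2\le2\Lambda d/Q^*$, with probability at least $1-\delta$,
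\begin{align}
\label{eq:promise}
\|\Phi_\theta(x)\|_F\le2\|x\|\ \text{ for all }x,\qquad|\tr(\Phi_\theta(x_t))-\langle\theta,x_t\rangle|\le\epsilon/2\ \text{ for all }t.
\end{align}

Let $\mathbb P_\theta$ be the law of the algorithm's coins and observations on the input $A_t=\Phi_\theta(x_t)$. Put $B=[\,Y_1+\theta_1I_n,\ldots,Y_d+\theta_dI_n\,]\in\R^{n\times dn}$, so that $A_tg=\frac1nB(x_t\otimes g)$. Apply Gram--Schmidt to the successive vectors $x_t\otimes g$, dropping those in the span of earlier ones. The observations are then equivalent to $By_1,By_2,\ldots$, for at most $Q$ adaptively chosen orthonormal vectors $y_k\in\R^{dn}$.

Let $F_k$ be $y_k$ reshaped into an $n\times d$ matrix, so $\|F_k\|_F=1$. By rotational invariance of $[Y_1,\ldots,Y_d]$, the law of $By_k$ given the past is $\mathcal N(F_k\theta,I_n)$. The chain rule for relative entropy gives
\[
\KL(\mathbb P_0\,\|\,\mathbb P_\theta)=\tfrac12\,\E_0\sum_k\|F_k\theta\|^2\le\tfrac12\,\theta^TM\theta,
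\qquad\text{where } M=\E_0\sum_kF_k^TF_k+\frac{Q^*}{d}I_d.
\]
Note that $M$ is positive definite and $\tr(M)\le Q+Q^*$.

We claim that $x_t^TM^{-1}x_t\le9\epsilon^2/(2\Lambda)$ for every $t$. If not, take $\theta=3\epsilon M^{-1}x_t/(x_t^TM^{-1}x_t)$. Then $\langle\theta,x_t\rangle=3\epsilon$ and $\theta^TM\theta<2\Lambda$, which implies $\|\theta\|^2\le2\Lambda d/Q^*$. Let $\mathcal E$ be the event $\tau_t\ge3\epsilon/2$. By \eqref{eq:promise} and \eqref{eq:goal}, both $\mathbb P_0[\mathcal E]$ and $\mathbb P_\theta[\mathcal E^c]$ are at most $2\delta$. But the Bretagnolle--Huber inequality \cite[Lemma 2.6]{Tsy} gives
\[
\mathbb P_0[\mathcal E]+\mathbb P_\theta[\mathcal E^c]\ge\tfrac12\exp(-\KL(\mathbb P_0\,\|\,\mathbb P_\theta))>\tfrac12\exp(-\Lambda)=4\delta.
\]
This contradiction proves the claim. By the Cauchy--Schwarz inequality for Schatten norms,
\[
\|U\|_*^2\le\|UM^{-1/2}\|_F^2\,\|M^{1/2}\|_F^2\le\frac{9m\epsilon^2}{2\Lambda}(Q+Q^*).
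\]
Rearranging gives $2Q^*\le Q+Q^*$.
\end{proof}

Appendix \ref{app:lb} deduces Theorem \ref{thm:lb} by choosing points $x_t$ that move at many time scales at once.

\subsection{Improved Algorithms}
\textbf{Recurring matrices.} Jump sizes count every trip between two regions, even if both were visited before. Let $\pi_k$ be the largest $r$ such that some $k+1$ of $A_0,\ldots,A_m$ are at pairwise Frobenius distance at least $r$. Then $\pi_k\le e_k$, so $S_{\rm pack}:=\sum_{k=1}^m\pi_k/\sqrt k\le S$. This quantity does not depend on the order of the matrices.

\begin{theorem}
\label{thm:pack}
There is a variant of \AC, with the same inputs and the same access to the matrices, such that with probability at least $1-\delta$ all $m$ estimates have error below $\epsilon$ and the number of products is
\[
O\left(\left(m+\frac{S_{\rm pack}^2}{\epsilon^2}\right)\log\frac m\delta\right).
\]
\end{theorem}

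This is the guarantee of \cite{GKS} with $S_{\rm pack}^2$ in place of $P$. For example, if $A_0,\ldots,A_m$ lie on a curve of length $O(1)$, then $\pi_k=O(1/k)$ and $S_{\rm pack}=O(1)$, while $P$ can be of order $m$.

\medskip
\noindent\textbf{Decaying spectra.} When differences are close to low rank, we can replace Hutchinson's estimator by Hutch++ at each level. We call the result \ACPP. Like the algorithm of \cite{WZZ}, it may multiply by earlier matrices in the sequence. For $1\le p\le2$, define $e_k^{(p)}$ as in Definition \ref{def:jumps} with $\|\cdot\|_p$ in place of $\|\cdot\|_F$, and let
\[
S_p=\Big(\sum_{k=1}^m\big(e_k^{(p)}/\sqrt k\big)^\eta\Big)^{1/\eta},\qquad\eta=\frac{2p}{p+2}.
\]
Note that $S_2=S$.

\begin{theorem}
\label{thm:schatten}
Given only $m$, $\epsilon>0$ and $\delta\in(0,1/2)$, \ACPP{} satisfies \eqref{eq:goal} for every $t$. For every $p\in[1,2]$, it uses
\[
O\left(m\log(1/\delta)+S_p^{\,p}\cdot\big(\sqrt{\log(1/\delta)}/\epsilon\big)^p\right)
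\]
products, in expectation and with probability at least $1-\delta$. If $\|A_t\|_p\le1$ and $\|A_{t+1}-A_t\|_p\le\alpha\le1$ for all $t\ge1$, then
\begin{align}
\label{eq:sp}
S_p^{\,p}=O\left((1+m\alpha)\cdot\min\left\{\tfrac1{p-1},\ \log\tfrac2\alpha\right\}^{1+p/2}\right).
\end{align}
\end{theorem}

This improves the known bounds even in the worst case. Under the assumptions of \eqref{eq:sp}, the bound of \cite{WZZ} is
\[
\widetilde O\left(m\log\tfrac1{\alpha\delta}+(1+m\alpha)\big(\sqrt{\log(1/(\alpha\delta))}/\epsilon\big)^p\right).
\]
For each fixed $p>1$, Theorem \ref{thm:schatten} removes every factor of $\log(1/\alpha)$. Its leading term then matches the lower bound of \cite{WZZ}, proved there for $\alpha=1/(m-1)$ and small $\epsilon$. For $p=1$, the factor $\log^2(1/\alpha)\sqrt{\log(1/(\alpha\delta))}$ in their leading term becomes $\log^{3/2}(2/\alpha)\sqrt{\log(1/\delta)}$. Their device of skipping steps when $p=1$ and $\alpha<\epsilon$, which shrinks the additive term, applies to our algorithm as well. We do not know whether a logarithm of $1/\alpha$ is necessary at $p=1$.

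Theorems \ref{thm:pack} and \ref{thm:schatten} are proved in Appendix \ref{app:variants}.

\appendix

\section{Proof of Corollary \ref{cor:main}}
\label{app:cor}
Let $J(r)=|\{k:e_k>r\}|$. Then $J(r)\le m$, and $J(r)=0$ for $r\ge2$. Writing $e_k=\int_0^2\mathbf 1[e_k>r]\,dr$ gives
\begin{align}
\label{eq:integral}
S=\int_0^2\sum_{k\le J(r)}\frac1{\sqrt k}\,dr\le2\int_0^2\sqrt{J(r)}\,dr\le2\epsilon\sqrt m+2\int_\epsilon^2\sqrt{J(r)}\,dr.
\end{align}
The term $2\epsilon\sqrt m$ adds only $O(m\log(1/\delta))$ to the bound of Theorem \ref{thm:main}.

\medskip
\noindent\textbf{Parts 1 and 2.} We have $J(r)\le V_q/r^q$. For $q<2$, the first inequality in \eqref{eq:integral} gives $S^2\le32V_q/(2-q)^2$. For $q=2$, the second gives $S\le2\epsilon\sqrt m+2\sqrt{V_2}\ln(2/\epsilon)$.

\medskip
\noindent\textbf{Part 3.} Among $k\ge2$ intervals as in Definition \ref{def:jumps}, at least $k-1$ avoid time $0$, and one of these has length at most $m/(k-1)\le2m/k$. So $e_k\le\omega(2m/k)\le2\omega(m/k)$. If $2^j\le m/k<2^{j+1}$, this is at most $4\omega(2^j)$, and the sum of $k^{-1/2}$ over such $k$ is at most $2\sqrt{m/2^j}$. Since $e_1\le2$, we get $S\le2+8\sqrt m\,W(\omega)$.

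\medskip
\noindent\textbf{Part 4.} Let $L=\E\sum_t\|D_t\|_F$ and $V=\E\sum_t\|\xi_t\|_F^2$, and fix $r>0$. Let $s_0=0$, and let $s_k$ be the first $t>s_{k-1}$ with $\|A_t-A_{s_{k-1}}\|_F>r/2$, or $\infty$ if there is none. If $s<t$ and $\|A_t-A_s\|_F>r$, then $(s,t]$ contains some $s_k$. So $J(r)$ is at most the number of finite $s_k$ with $k\ge1$.

For each such $k$, either the $D_t$ or the $\xi_t$ with $t\in(s_{k-1},s_k]$ have a sum of norm more than $r/4$. Hence
\[
J(r)\le\frac4r\sum_t\|D_t\|_F+\frac{16}{r^2}\sum_{k\ge1}\Big\|\sum_{t=1}^m\mathbf 1[s_{k-1}<t\le s_k]\,\xi_t\Big\|_F^2.
\]
Each indicator is determined by time $t-1$. Orthogonality of martingale differences therefore gives $\E[J(r)]\le4L/r+16V/r^2$. By \eqref{eq:integral} and Minkowski's integral inequality,
\[
\sqrt{\E[S^2]}\le2\epsilon\sqrt m+2\int_\epsilon^2\sqrt{\E[J(r)]}\,dr=O\big(\epsilon\sqrt m+\sqrt L+\sqrt V\log(2/\epsilon)\big).
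\]
Now apply Theorem \ref{thm:main} conditionally on the sequence and take expectations. \qed

\section{Proof of Theorem \ref{thm:lb}}
\label{app:lb}
\textbf{The simple terms.} Let $A_t=\pm(\epsilon/n)I_n$ with independent uniform signs. For large $n$, these sequences lie in either class. Given that the algorithm never queries $A_t$, it errs by at least $\epsilon$ on $\tr(A_t)$ with probability at least $1/2$. So it queries each $A_t$ with probability at least $1-2\delta$, and $Q\ge(1-2\delta)m$.

Since $\delta\le1/16$, we have $\Lambda\ge\frac14\ln(1/\delta)$. In case (b), Lemma \ref{lem:lb} with $d=1$ and all $x_t=1/2$ gives $Q=\Omega(\log(1/\delta)/\epsilon^2)$.

\medskip
\noindent\textbf{Choosing scales.} Let $K=\lfloor\log_2m\rfloor$ and $m_j=2^{K-j}$ for $0\le j\le K$. Put $\beta_j=\bar e_{m_j}$ in case (a) and $\beta_j=\omega(2^j)$ in case (b). In both cases $\beta_j$ is nondecreasing in $j$. Let $w_j=\beta_j\sqrt{m_j}$. In case (a), grouping the terms of $\bar S$ dyadically gives $\sum_jw_j\ge\bar S$. In case (b), $\sum_jw_j\ge\sqrt{m/2}\,W(\omega)$. By Lemma \ref{lem:lb}, it suffices to find $U$ with $\|U\|_*=\Omega(\sqrt m\sum_jw_j)$ such that all the sequences $\Phi(x_t)$ of that lemma lie in $\mathcal C$.

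We thin out the scales by a standard device from chaining (see \cite{Tal}). Let $\gamma=2^{1/4}$ and
\[
\mathcal L=\{j:\ w_{j'}\le\gamma^{|j-j'|}w_j\text{ for all }j'\}.
\]
Given $j$, let $j^*$ maximize $w_{j'}\gamma^{-|j-j'|}$ over $j'$. Then $w_j\le\gamma^{-|j-j^*|}w_{j^*}$, and $j^*\in\mathcal L$ by the triangle inequality. Therefore
\begin{align}
\label{eq:thin}
\sum_jw_j\le\frac{\gamma+1}{\gamma-1}\sum_{j\in\mathcal L}w_j\le12\sum_{j\in\mathcal L}w_j.
\end{align}
Since $\beta_j=2^{(j-K)/2}w_j$, any $j<j'$ in $\mathcal L$ satisfy $\beta_j\le\gamma^{-(j'-j)}\beta_{j'}$ and $2^{-j'}\beta_{j'}\le\gamma^{-(j'-j)}2^{-j}\beta_j$. As $\sum_{k\ge0}\gamma^{-2k}\le4$, every nonempty $\mathcal L'\subseteq\mathcal L$ has
\begin{align}
\label{eq:geom}
\sum_{j\in\mathcal L'}\beta_j^2\le4\max_{j\in\mathcal L'}\beta_j^2,\qquad
\sum_{j\in\mathcal L'}(2^{-j}\beta_j)^2\le4\max_{j\in\mathcal L'}(2^{-j}\beta_j)^2.
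\end{align}

\medskip
\noindent\textbf{The points.} For each $j\in\mathcal L$, split $\{1,\ldots,2^K\}$ into $m_j$ consecutive blocks of length $2^j$, and give each block its own coordinate. This coordinate of $x_t$ is $0$ if $t$ is outside the block. If $t$ is the $y$-th element of the block, it is $\beta_j\psi_j(y)/8$, where
\[
\psi_j(y)=1\ \text{ in case (a)},\qquad\psi_j(y)=2^{-j}\min(y,\,2^j+1-y)\ \text{ in case (b)}.
\]
Set $x_0=0$, and $x_t=x_{2^K}$ for $t>2^K$. The scale-$j$ coordinates of any difference $x_t-x_s$ have norm at most $\sqrt2\beta_j/8$.

\medskip
\noindent\textbf{Membership in case (a).} By \eqref{eq:geom}, if $x_s$ and $x_t$ differ only at scales $j\le i$, then $\|A_t-A_s\|_F\le2\|x_t-x_s\|\le\beta_i$. Taking $i=K$ gives $e_1\le\bar e_1$.

Next let $m_i<k\le m_{i-1}$ with $1\le i\le K$. Consider $k$ intervals $(s,t]$ as in Definition \ref{def:jumps}. At most $m_i$ of them contain the first element of a block of length $2^i$. For any other interval, $x_s$ and $x_t$ agree at all scales $j\ge i$. So $e_k\le\beta_{i-1}=\bar e_{m_{i-1}}\le\bar e_k$. Finally, $e_k=0$ for $k>2^K$.

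\medskip
\noindent\textbf{Membership in case (b).} By \eqref{eq:geom}, $\|A_t\|_F\le2\|x_t\|\le\beta_K/2\le1$. The scale-$j$ coordinates move by at most $\sqrt2\cdot2^{-j}\beta_j/8$ in one step, including at block boundaries. For $h=t-s\ge1$, \eqref{eq:geom} and the two monotonicity properties of $\omega$ give
\[
\|x_t-x_s\|^2\le\frac1{32}\Big(\sum_{j\in\mathcal L,\,2^j\le h}\beta_j^2+h^2\sum_{j\in\mathcal L,\,2^j>h}(2^{-j}\beta_j)^2\Big)\le\frac{\omega(h)^2}{4}.
\]
Hence $\|A_t-A_s\|_F\le\omega(h)$.

\medskip
\noindent\textbf{The nuclear norm.} The average of $\psi_j$ over a block is at least $1/4$. So the $m_j$ columns of $U$ at scale $j$, which have disjoint supports, each have norm at least $2^{j/2}\beta_j/32$. Adding columns does not decrease singular values, so $\sigma_k(U)\ge2^{j/2}\beta_j/32$ for $k\le m_j$. The ranges $m_j/2<k\le m_j$ are disjoint, and each contains at least $m_j/2$ integers. With \eqref{eq:thin},
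\[
\|U\|_*\ge\sum_{j\in\mathcal L}\frac{m_j}{2}\cdot\frac{2^{j/2}\beta_j}{32}=\frac{2^{K/2}}{64}\sum_{j\in\mathcal L}w_j\ge\frac{\sqrt{m/2}}{768}\sum_jw_j.
\]
This completes the proof. \qed

\section{Analysis of the Improved Algorithms}
\label{app:variants}

\subsection{Proof of Theorem \ref{thm:pack}}
Run Algorithm \ref{alg:main} with $\delta'=\delta/(m+1)^2$ in place of $\delta$, and with one change. Level $i$ keeps as anchors the time $0$ and \emph{all} times it has rejected in the current phase. It accepts $t$ if any of these anchors passes the test, and it uses that anchor to form $\tau_t$. The extra comparisons need no extra products.

By Fact \ref{fact:norm} and \eqref{eq:fail}, except with probability $(m+1)^2\sum_{\nu,i}z^{1+i+\nu}\le\delta/2$, every $d_i(s,t)$ in every phase is within a factor $2$ of $\|A_s-A_t\|_F$. Condition on test matrices with this property.

A nonzero anchor of level $i$ was accepted at a higher level of the same phase. Following anchors from $t$ back to $0$ therefore gives an identity of the form \eqref{eq:telescope}, with at most one difference $X_i$ per level. Since $c_i$ never decreases within a phase, $\|X_i\|_F\le2\rho\sqrt{bc_i}$ for the current value of $c_i$. By \eqref{eq:invariant}, $\sum_i\|X_i\|_F^2/\ell_i\le28\rho^2$. By Claim \ref{clm:sum} and a union bound, some estimate fails with probability at most $m\delta'/2\le\delta/2$.

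For the cost, take any level with $N_i\ge1$, and define $K,k_i,c$ as in Lemma \ref{lem:overflow}. Let $v_0<\cdots<v_K$ be its last $K+1$ anchors. Each of $v_1,\ldots,v_K$ failed the test against all earlier anchors. So these $K+1$ matrices are at pairwise Frobenius distance more than $2r_c$, and $\pi_{k_i}\ge\pi_K>r_c$. This is \eqref{eq:key} with $\pi$ in place of $e$. The last step of Lemma \ref{lem:overflow} now shows that a phase with $bm\ge8192\,S_{\rm pack}^2/\rho^2$ does not overflow. Summing the cost $6bm$ over the phases up to the first such one gives the bound. \qed

\subsection{Proof of Theorem \ref{thm:schatten}}
\textbf{The algorithm.} \ACPP{} keeps the phases, anchors, counters and thresholds of Algorithm \ref{alg:main}. To test $t$ at level $i$, it sets $X=A_t-A_{a_i}$ and draws \emph{fresh} Gaussian $\Omega,G,H\in\R^{n\times\ell_i}$. It computes a matrix $B$ whose columns are an orthonormal basis for the range of $X\Omega$, and lets $R=(I_n-BB^T)X$. It accepts if $\|RG\|_F/\sqrt{\ell_i}\le\rho\sqrt{bc_i}$, and in that case outputs
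\[
\tau_t=\tau_{a_i}+\tr(B^TXB)+h(R;H).
\]
Checking the Hutch++ residual by a randomized norm estimate follows \cite{PCK}. A test takes at most $4\ell_i$ products with $X$, so a phase takes at most $24bm$ products with the $A_t$.

\begin{fact}[{\cite[Theorem 10.7]{HMT}}]
\label{fact:hmt}
There is an absolute constant $C_0$ with the following property. For even $\ell\ge8$, fixed $X$, Gaussian $\Omega\in\R^{n\times\ell}$, and $R$ as above, $\|R\|_F^2\le C_0\sum_{j>\ell/2}\sigma_j(X)^2$ with probability at least $1-7\exp(-\ell/2)$.
\end{fact}
This is the cited theorem with target rank and oversampling both $\ell/2$, and with its two deviation parameters set to $\exp(1)$ and $\sqrt\ell$. If $\ell>n$, then $R=0$ almost surely. For any $k\ge1$,
\[
\sum_{j>k}\sigma_j(X)^2\le\sigma_k(X)^{2-p}\|X\|_p^p\le k^{1-2/p}\|X\|_p^2.
\]
Combining this with Facts \ref{fact:hmt} and \ref{fact:norm}, there is an absolute constant $C$ such that each test satisfies
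\begin{align}
\label{eq:goodtest}
\|RG\|_F/\sqrt{\ell_i}\le C\,\ell_i^{1/2-1/p}\|X\|_p,
\end{align}
except with probability $2\exp(-\ell_i/8)$ given the past.

\medskip
\noindent\textbf{Error.} Think of the random matrices as drawn in advance for each phase, level and time. Fix $t$ and a phase, and define $T_i$, $u_i$ and $X_i$ as in Lemma \ref{lem:error}. The time $u_i$ is determined by the levels below $i$. If $u_i\ne0$, then the matrix $G$ used to test $u_i$ at level $i$ is therefore Gaussian and independent of the residual $R$ of that test. By Fact \ref{fact:norm} and \eqref{eq:fail}, except with probability $\sum_{\nu,i}z^{1+i+\nu}\le\delta/2$, all of these tests have $\|R\|_F\le2\|RG\|_F/\sqrt{\ell_i}$.

Assume so, and consider the phase that outputs $\tau_t$. For each $i$ with $u_i\ne u_{i+1}$, let $R_i$ and $H_i$ be the matrices of the test that accepted $u_i$. Then $\|R_i\|_F\le2\rho\sqrt{bc_i}$. Since $\tr(X)=\tr(B^TXB)+\tr(R)$, telescoping gives
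\[
\tau_t-\tr(A_t)=\sum_{i:\,u_i\ne u_{i+1}}\big(h(R_i;H_i)-\tr(R_i)\big).
\]
By \eqref{eq:invariant}, $\sum_i\|R_i\|_F^2/\ell_i\le28\rho^2$. Conditioning on all the matrices $\Omega$ and $G$ and applying Claim \ref{clm:sum} proves \eqref{eq:goal}.

\medskip
\noindent\textbf{Cost.} Fix $p$ and a phase. Let $Z_i$ count the tests at level $i$ that violate \eqref{eq:goodtest}. Then $\E[Z_i]\le2mz^{1+i}$, so \eqref{eq:fewbad} again holds with probability at least $1-\delta/4$. Assume it does. The levels with $N_i\le8Z_i$ contribute at most $m/2$ to $\sum_i2^iN_i$.

For any other level, at least $k_i=\lceil N_i/4\rceil$ of the last $\lceil N_i/2\rceil$ rejections satisfy \eqref{eq:goodtest}. They compare consecutive anchors, so they give intervals as in Definition \ref{def:jumps}. Their thresholds are at least $\rho\sqrt{b\,4^iN_i/(2m)}$. Hence
\[
C\,\ell_i^{1/2-1/p}\,e^{(p)}_{k_i}\ge\rho\,\ell_i\sqrt{\frac{k_i}{2bm}}.
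\]
Since $1/\eta=1/2+1/p$, this rearranges to
\[
2^i\le\frac1b\left(\frac{C\sqrt{2bm}}{\rho}\cdot\frac{e^{(p)}_{k_i}}{\sqrt{k_i}}\right)^\eta.
\]
By Claim \ref{clm:levels}, these levels contribute at most $\frac8b(C\sqrt{2bm}\,S_p/\rho)^\eta$. We have $\eta/(1-\eta/2)=p$ and $\eta\in[2/3,1]$. So this contribution is at most $m/2$ once $bm\ge C'(S_p/\rho)^p$, for an absolute constant $C'$. Such a phase overflows with probability at most $\delta/4$, and summing over phases as in the proof of Theorem \ref{thm:main} gives the cost bound.

\medskip
\noindent\textbf{Proof of \eqref{eq:sp}.} Let $L=1+m\alpha$, so that $e_k^{(p)}\le\min(2,L/k)$. Put $x=3\eta/2-1=2(p-1)/(p+2)$. Then
\[
S_p^\eta\le2\sum_{k\le L}k^{-\eta/2}+L^{1-\eta/2}\sum_{L<k\le m}\frac{(L/k)^x}{k}
\le L^{1-\eta/2}\left(5+\min\left\{\frac1x,\ \ln\frac1\alpha\right\}\right),
\]
where we used $m/L\le1/\alpha$. Raise both sides to the power $p/\eta=1+p/2$, and note that $(1-\eta/2)\,p/\eta=1$ and $x\ge(p-1)/2$. \qed

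\end{document}
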